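\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ex}{\mathbf e}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}[1]{\langle #1\rangle}

\title[Elliptic genus of toric mirror pairs]{Mirror symmetry for the
elliptic genus of toric complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a toric Landau-Ginzburg model which is nondegenerate at
infinity has the same elliptic genus as its mirror, up to sign, when
both genera are defined. This gives a mirror formula for the level $n$
genus of complete intersections of any number of base point free
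divisors in a toric manifold. We also show that Batyrev-Borisov mirror
pairs of any codimension have the same two-variable elliptic genus up
to sign.
\end{abstract}

\maketitle

Mirror partners are expected to have the same elliptic genus up to
sign. This does not follow from the symmetry of Hodge numbers, since in
high dimensions these do not determine the genus \cite{BL1}. The
prediction has been confirmed for two main families. Borisov and
Libgober \cite{BL1} proved it for Calabi-Yau hypersurfaces in toric
varieties, using the chiral de Rham complex. For Berglund-H\"ubsch
orbifolds it was found by Berglund and Henningson \cite{BH}, and a
vertex algebra proof was given by Zhu \cite{Zhu}.

A related line of work expresses the genus of a manifold as that of a
Landau-Ginzburg orbifold; see \cite{GM}, \cite{MZ}. Motivated by the
mirror construction of Hori and Vafa \cite{HV}, Gorbounov and Ochanine
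\cite{GO} gave such a formula for the level $n$ genus of an intersection
of $t$ hypersurfaces in a product of $t$ projective spaces. They left
other toric varieties for future work. Since then, residue formulae have
been obtained for general gauged linear sigma models \cite{BEHT},
\cite{On}, and invariance under wall-crossing has been proved in
\cite{Lib}, \cite{Liu}. These results concern the phases of a single
model and do not compare it with its mirror. Meanwhile Clarke \cite{Cl}
and Borisov \cite{Bo} placed the toric mirror constructions in a common
framework. Harder and Lee \cite{HL} proved the symmetry of Hodge numbers
for a large class of Clarke's pairs.

In this paper we prove the symmetry of elliptic genera in Clarke's
framework (theorem \ref{main}). Nondegeneracy is required of only one of
the two models, and neither has to be Calabi-Yau. There are three
applications. Theorem \ref{ci} gives the level $n$ genus of a complete
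intersection in any complete toric manifold, with any number of base
point free equations, as the genus of its Hori-Vafa mirror. Theorem
\ref{bb} extends the theorem of Borisov and Libgober to all
Batyrev-Borisov pairs, a case we have not found in the literature.
Theorem \ref{lg} gives a numerical condition under which the mirror
formula reduces to the single orbifold sum of \cite{GO}. That sum is
stated in \cite{GO} without such a condition, and we shall see that one
is needed.

No vertex algebras are used. Section 0 contains the definitions. In
sections 1 and 2 we attach a function to every rational cone and show
that passing to the dual cone exchanges its two arguments. Section 3
gives a fixed point formula. In section 4 we enlarge the toric variety
of a model, without changing the genus, until its fan fills the dual of
the Newton cone of the potential. The applications occupy sections 5--7.
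Section 8 contains examples concerning the hypotheses and says what
remains open.

\addtocounter{section}{-1}

\section{Toric Landau-Ginzburg Models and Their Elliptic Genus}

Fix $\tau$ in the upper half plane. Put $\Lambda=\Z+\Z\tau$,
$E=\C/\Lambda$ and $\ex(x)=\exp(2\pi ix)$. Let $\theta$ be the odd
Jacobi theta function, with simple zeroes on $\Lambda$, and let
$$
\phi(x,y)=\frac{\theta'(0)\,\theta(x+y)}{\theta(x)\,\theta(y)}
$$
be the Kronecker function. It is symmetric, $x\phi(x,y)\to1$ as
$x\to0$, and
\begin{gather*}
\phi(x+1,y)=\phi(x,y),\qquad \phi(x+\tau,y)=\ex(-y)\phi(x,y),\\
\phi(-x,-y)=-\phi(x,y).
\end{gather*}

Let $M$ and $N$ be dual lattices of rank $d$. Unless stated otherwise, a
\emph{fan} $\Sigma$ in $N_\R$ is finite, rational and simplicial, and a
non-zero lattice point is chosen on each ray. These points are the
\emph{generators}, and $A$ denotes the set of them. We write
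$a\in\sigma$ if $a$ is a generator of the cone $\sigma$. The fan defines
a toric orbifold $Y$ with torus $T$, characters $\chi^m$ ($m\in M$),
orbits $O(\sigma)$ and orbit closures $V(\sigma)$. Compactness and fixed
points always refer to the underlying toric variety.

Let $G_\sigma$ be the quotient of the lattice points in the span of
$\sigma$ by the subgroup spanned by its generators. If $\dim\kappa=d$,
let $m_a^\kappa\in M_\Q$ ($a\in\kappa$) be the basis dual to the
generators of $\kappa$, and put $m_a^\kappa=0$ for $a\notin\kappa$. The
chart of $\kappa$ is $[\C^d/G_\kappa]$, with coordinates
$\chi^{m_a^\kappa}$. For $u\in N_\C$ and $v\in M_\C$ define
\begin{equation}\label{Fk}
F_\kappa(u,v)=\frac1{|G_\kappa|}\sum_{g,h\in G_\kappa}\ex(\pr{v,h})
\prod_{a\in\kappa}\phi\bigl(\pr{m_a^\kappa,u+g+h\tau},\pr{v,a}\bigr).
\end{equation}
The terms do not depend on the representatives $g,h\in N$. Let
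$F_\Sigma$ be the sum of the $F_\kappa$ over the $d$-dimensional cones
of $\Sigma$. It is meromorphic, and replacing $g,h$ by $-g,-h$ shows
that
\begin{equation}\label{par}
F_\Sigma(-u,-v)=(-1)^dF_\Sigma(u,v).
\end{equation}

Following Clarke \cite{Cl}, a \emph{mirror pair} is given by fans
$\Sigma$ in $N_\R$ and $\check\Sigma$ in $M_\R$ whose sets of generators
$A$ and $B$ are non-empty and satisfy $\pr{b,a}\ge0$ for all $a\in A$,
$b\in B$. The orbifolds $Y$ and $\check Y$ then carry regular functions
$$
W=\sum_{b\in B}\gamma_b\chi^b,\qquad
\check W=\sum_{a\in A}\check\gamma_a\chi^a
\qquad(\gamma_b,\check\gamma_a\in\C).
$$
\emph{Symmetry data} for the pair consist of $z\in\C\setminus\Lambda$,
$u\in N_\C$ and $v\in M_\C$ with
\begin{equation}\label{sym}
\pr{b,u}\equiv z\equiv\pr{v,a}\pmod\Lambda\qquad(a\in A,\ b\in B).
\end{equation}
Writing $u=u_1+u_2\tau$ with $u_1,u_2\in N_\R$, we regard $u$ as a pair
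of elements of $T$. By (\ref{sym}) they multiply $W$ by scalars, so $u$
is an R-symmetry of $W$. It may have finite order. Its fixed locus $Y^u$
is the union of the $O(\sigma)$ such that $\pr{m,u}\in\Lambda$ for all
$m\in M\cap\sigma^\perp$. The locus $\check Y^v$ is defined in the same
way.

\begin{defn}
If $Y^u$, respectively $\check Y^v$, is compact, put
\begin{align*}
\Ell(Y,W)&=\bigl(\theta(-z)/\theta'(0)\bigr)^dF_\Sigma(u,-v),\\
\Ell(\check Y,\check W)&=\bigl(\theta(-z)/\theta'(0)\bigr)^d
F_{\check\Sigma}(v,-u).
\end{align*}
\end{defn}

Theorem \ref{fix} below shows that these values exist. As in \cite{Lib},
they are equivariant orbifold elliptic genera evaluated at the
R-symmetry.

\emph{Example}. Let $\Sigma$ consist of one $d$-dimensional cone and its
faces, so that $Y=[\C^d/G]$. Let $W$ be quasi-homogeneous of degree $1$
with positive weights $q_a$. For $u=z\sum q_aa$ and $v=z\sum m_a$ we get
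$$
\Ell(Y,W)=\frac1{|G|}\sum_{g,h\in G}\ \prod_a\ex(-zh_a)\,
\frac{\theta((q_a-1)z+g_a+h_a\tau)}{\theta(q_az+g_a+h_a\tau)},
$$
where $g_a=\pr{m_a,g}$ and $h_a=\pr{m_a,h}$. Up to the factor $(-1)^d$
this is the orbifold formula of \cite{BH}, \cite{Zhu}. If $W$ is an
invertible polynomial, $(\check Y,\check W)$ is its Berglund-H\"ubsch
transpose with the dual group.

\section{The Function of a Cone}

We shall use Kronecker's expansion (cf.\ \cite{Za}, \S3)
\begin{equation}\label{kr}
\phi(x,y)=-2\pi i\sum_{k\in\Z}\frac{\ex(kx)}{1-\ex(y+k\tau)}
\qquad(0<\im x<\im\tau,\ y\notin\Lambda),
\end{equation}
and two facts about polyhedra (\cite{BP}, theorem 3.1 and corollary
2.8). Let $[Q]$ denote the indicator function of a closed rational
polyhedron $Q\subset N_\R$.

The first fact is due to Lawrence and to Khovanskii and Pukhlikov. There
is a linear map $[Q]\mapsto S_Q$ with values in rational functions of
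the exponentials $\ex(\pr{v,n})$, $n\in N$, such that $S_Q=0$ if $Q$
contains a line, and otherwise
$$
S_Q(v)=\sum_{n\in Q\cap N}\ex(\pr{v,n})
$$
wherever the series converges absolutely. The second fact is that the
assignment $[C]\mapsto[C^\vee]$, where $C^\vee$ is the dual of the cone
$C$, extends linearly to the span of the indicator functions of cones.

\begin{theorem}\label{val}
There is a unique linear map $[C]\mapsto F_C$, defined on the span of
the indicator functions of rational polyhedral cones, which vanishes on
cones of dimension $<d$ and is given by $(\ref{Fk})$ on $d$-dimensional
simplicial cones, with any choice of generators. It vanishes on cones
containing a line.
\end{theorem}

\begin{proof}
Simplicial cones span the space in question, which gives uniqueness.
Suppose that $\sum_jr_j[\kappa_j]$, with $\kappa_j$ simplicial, is
either $0$ or the indicator function of a cone containing a line. Choose
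generators for each $\kappa_j$ separately, and put $F_{\kappa_j}=0$ if
$\dim\kappa_j<d$. We must show that $\sum_jr_jF_{\kappa_j}=0$.

Choose $\xi\in N_\Q$ such that $\xi+N$ misses the linear spans of all
faces of dimension $<d$ of all the $\kappa_j$. We claim that for
$\kappa=\kappa_j$, for $u$ near $\xi\tau$ and generic $v$,
\begin{equation}\label{ser}
F_\kappa(u,v)=(-2\pi i)^d\sum_{m\in M}\ex(\pr{m,u})\,
S_{\kappa-\xi}(v+m\tau).
\end{equation}
If $\dim\kappa<d$, then $\kappa-\xi$ has no lattice points and both
sides vanish. If $\dim\kappa=d$, let $h$ in (\ref{Fk}) run over the
points of $N$ with $0<\pr{m_a^\kappa,\xi+h}<1$ for all $a\in\kappa$.
These represent $G_\kappa$. Then (\ref{kr}) applies to every factor, and
the product in (\ref{Fk}) becomes
$$
(-2\pi i)^d\sum_{m\in\sum\Z m_a^\kappa}
\frac{\ex(\pr{m,u+g+h\tau})}
{\prod_{a\in\kappa}\bigl(1-\ex(\pr{v+m\tau,a})\bigr)}.
$$
Averaging over $g$ retains the terms with $m\in M$. The lattice points
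of $\kappa-\xi$ are the sums of one of our points $h$ and a non-negative
integral combination of the generators. Hence the sum over $h$ produces
$S_{\kappa-\xi}(v+m\tau)$, and (\ref{ser}) follows.

By the first fact above, $\sum_jr_jS_{\kappa_j-\xi}=0$. So
$\sum_jr_jF_{\kappa_j}$ vanishes on an open set, and therefore
identically.
\end{proof}

In particular $F_\Sigma=F_C$ for every fan $\Sigma$ with convex support
$C$.

\begin{rem}
Series of the type (\ref{ser}) occur in \cite{BL1}, and invariance under
subdivision is essentially the toric lemma in the appendix to
\cite{BL3}. The shift by a generic vector is the device of \cite{BS}.
Related sums of Kronecker functions appear as cocycles in \cite{Zha}.
\end{rem}

\section{Duality}

Exchanging $M$ and $N$, we obtain a function $F_D(v,u)$ for every cone
$D$ in $M_\R$.

\begin{theorem}\label{dual}
For every rational polyhedral cone $C$ in $N_\R$,
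$$
F_C(u,v)=F_{C^\vee}(v,u).
$$
\end{theorem}

\begin{proof}
Both sides are linear in $[C]$, so we may take $C=\kappa$ simplicial. If
$\dim\kappa<d$, then $\kappa^\vee$ contains a line and both sides are
zero.

Let $\dim\kappa=d$. Take $\im u$ small in the interior of $\kappa$, and
$\im v$ small in the interior of $\kappa^\vee$. The proof of (\ref{ser})
applies with the representatives $h$ satisfying
$0\le\pr{m_a^\kappa,h}<1$. The number $X=\ex(\pr{v+m\tau,a})$ has
$|X|<1$ if $\pr{m,a}\ge0$ and $|X|>1$ otherwise. Expand $1/(1-X)$ as
$\sum_{k\ge0}X^k$ or $-\sum_{k<0}X^k$ accordingly. Then
$(-2\pi i)^{-d}F_\kappa(u,v)$ equals
$$
\sum_{m\in M}\sum_{n\in N}\ex\bigl(\pr{m,u}+\pr{v,n}+\pr{m,n}\tau\bigr)
\prod_{a\in\kappa}\epsilon\bigl(\pr{m,a},\pr{m_a^\kappa,n}\bigr),
$$
where $\epsilon(s,t)$ is $1$ if $s,t\ge0$, is $-1$ if $s,t<0$, and is
$0$ otherwise.

Put $s_a=\pr{m,a}\in\Z$ and $t_a=\pr{m_a^\kappa,n}\in|G_\kappa|^{-1}\Z$.
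Then $\pr{m,n}=\sum s_at_a$, and for $s_a,t_a<0$ we have
$2s_at_a\ge|s_a|/|G_\kappa|+|t_a|$. So the double series converges
absolutely when $\im u$ and $\im v$ are small enough. The cone
$\kappa^\vee$ is generated by positive multiples of the $m_a^\kappa$,
and the dual basis consists of positive multiples of the $a$. Thus
$F_{\kappa^\vee}(v,u)$ has the same expansion on the same open set.
\end{proof}

\section{Fixed Points}

For $a\in A$ let $D_a$ be the toric $\Q$-Cartier divisor with local
equations $\chi^{m_a^\kappa}$, and also its class in $H^2(Y,\Q)$. The
localization formula (cf.\ \cite{Br}, \S\S4--5) takes the following
form. Let $V(\sigma)$ be compact and let $\alpha$ be a function of
variables indexed by $A$, holomorphic near $0$. Then
\begin{equation}\label{loc}
\sum_{\kappa\supset\sigma,\ \dim\kappa=d}
\frac{\alpha\bigl((\pr{m_a^\kappa,\delta})_{a\in A}\bigr)}
{|G_\kappa|\prod_{a\in\kappa,\,a\notin\sigma}\pr{m_a^\kappa,\delta}}
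\end{equation}
is holomorphic at $\delta=0\in N_\C$, with value
$|G_\sigma|^{-1}\int_{V(\sigma)}\alpha((D_a)_{a\in A})$. The usual
statement for polynomials is applied here to each term of the Taylor
series of $\alpha$. Holomorphic parameters are allowed.

A \emph{sector} of $u$ is a family $x=(x_a)\in E^A$ such that
$\sum a\otimes x_a=u$ in $N\otimes E$, and such that the $a$ with
$x_a\ne0$ are the generators of a cone $\sigma\in\Sigma$. We call
$\sigma$ the \emph{support} of $x$. Note that $V(\sigma)\subset Y^u$.
For $a\in\sigma$ lift $x_a$ to $\tilde x_a\in\C$, and write
\begin{equation}\label{lift}
\sum_{a\in\sigma}\tilde x_a\,a=u+g+h\tau,\qquad g,h\in N.
\end{equation}
If $V(\sigma)$ is compact, put
$$
T_x(v)=\frac{\ex(\pr{v,h})}{|G_\sigma|}\int_{V(\sigma)}
\prod_{a\in\sigma}\phi(\tilde x_a+D_a,\pr{v,a})
\prod_{a\notin\sigma}D_a\,\phi(D_a,\pr{v,a}).
$$

\begin{theorem}\label{fix}
If $Y^u$ is compact and $\pr{v,a}\notin\Lambda$ for all $a\in A$, then
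$F_\Sigma$ is holomorphic at $(u,v)$ and
$F_\Sigma(u,v)=\sum_xT_x(v)$, the sum being over the sectors of $u$.
\end{theorem}

\begin{proof}
For a $d$-dimensional cone $\kappa$, the formula
$x_a=\pr{m_a^\kappa,u+g+h\tau}$ gives a bijection between the pairs
$g,h\in G_\kappa$ and the sectors supported on faces of $\kappa$. Group
the terms of $F_\Sigma(u+\delta,v)$ by sectors. For a sector $x$ with
support $\sigma$, the pair $g,h$ in (\ref{lift}) is a representative for
all $\kappa\supset\sigma$ at once. So the terms belonging to $x$ add up
to (\ref{loc}), with
$$
\alpha(t)=\ex(\pr{v,h})\prod_{a\in\sigma}\phi(\tilde x_a+t_a,\pr{v,a})
\prod_{a\notin\sigma}t_a\,\phi(t_a,\pr{v,a}).\qedhere
$$
\end{proof}

The following criterion will be applied on both sides of a mirror pair.

\begin{lemma}\label{cpt}
If the support $|\Sigma|$ is the dual of the cone spanned by
$B\subset M$, and $\pr{b,u}\notin\Lambda$ for all $b\in B$, then $Y^u$
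is compact.
\end{lemma}

\begin{proof}
If $O(\sigma)\subset Y^u$, no $b\in B$ vanishes on $\sigma$. So $\sigma$
meets the interior of $|\Sigma|$, and $V(\sigma)$ is compact.
\end{proof}

\section{The Mirror Formula}

\begin{defn}
The model $(Y,W)$ is \emph{nondegenerate at infinity} if there is
$e\in N_\Q$ with the following properties.
\begin{enumerate}
\item[(i)] For all $n\in|\Sigma|$ and $t>0$, the point $n+te$ is in the
interior of $|\Sigma|$.
\item[(ii)] Let $W^+$ be the sum of the terms $\gamma_b\chi^b$ with
$b\in B$ maximizing $\pr{b,e}$. Then the critical locus of $W^+$ on $Y$
is compact.
\end{enumerate}
\end{defn}

Condition (i) says that the one-parameter subgroup $e$ contracts $Y$
onto a compact set. It does not require $|\Sigma|$ to be convex. A
quasi-homogeneous polynomial with positive weights and an isolated
singularity, divided by any finite diagonal group of symmetries, is
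nondegenerate at infinity. So is the model of a smooth complete
intersection (section 5).

\begin{theorem}\label{main}
Let $(Y,W)$, $(\check Y,\check W)$ be a mirror pair, with symmetry data
for which $Y^u$ and $\check Y^v$ are compact. If $(Y,W)$ is
nondegenerate at infinity and $|\check\Sigma|$ is convex, then
$$
\Ell(Y,W)=(-1)^d\Ell(\check Y,\check W).
$$
\end{theorem}

Put $D=|\check\Sigma|$, which is the cone spanned by $B$. Then
$|\Sigma|\subset D^\vee$. When equality holds, the theorem follows from
theorem \ref{dual}. In general we have to show that the rest of $D^\vee$
contributes nothing.

Let $\sigma$ be a simplicial cone in $D^\vee$ with a generator $a\in A$.
Denote by $W_{\sigma,a}$ the sum of the terms $\gamma_b\chi^b$ of $W$
such that $\pr{b,a}=1$ and $b$ vanishes on the other generators of
$\sigma$. Define $W^+_{\sigma,a}$ in the same way from $W^+$. These are
Laurent polynomials on $T$.

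\begin{lemma}\label{ext}
Under the hypotheses of theorem \ref{main}, there is a fan
$\bar\Sigma\supset\Sigma$ with support $D^\vee$ and set of generators
$\bar A\supset A$ such that:
\begin{enumerate}
\item[(a)] if $\sigma\in\bar\Sigma\setminus\Sigma$ and no $b\in B$
vanishes on $\sigma$, then the $W_{\sigma,a}$, with $a\in A$ a generator
of $\sigma$, have no common zero on $T$;
\item[(b)] $\pr{v,n}\notin\Lambda$ for all $n\in\bar A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (i), $e$ is interior to $|\Sigma|$, so $\pr{b,e}>0$ for all $b\in B$.
Scale $e$ so that the largest of these numbers is $1$. Every line
parallel to $e$ meets $|\Sigma|$ in a closed half-line, and meets the
boundary only at the endpoint. Let $\partial\Sigma$ be the subfan of
cones lying in the boundary.

\emph{Step 1. If $\omega\in\partial\Sigma$ and no $b\in B$ vanishes on
$\omega$, then the $W^+_{\omega,a}$ $(a\in\omega)$ have no common zero
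on $T$.} The critical locus of $W^+$ is compact and invariant under the
one-parameter subgroup $t^e$ (take an integral multiple of $e$). For
$y\in O(\omega)$, the limit of $t^ey$ as $t\to\infty$ does not exist,
because $c-\varepsilon e\notin|\Sigma|$ for $c\in\omega$ and
$\varepsilon>0$. So $W^+$ has no critical point on $O(\omega)$. In a
chart $\kappa\supset\omega$ with coordinates $y_a$, the function $W^+$
vanishes on the locus $y_a=0$ ($a\in\omega$), and along this locus
$$
dW^+=\sum_{a\in\omega}(W^+_{\omega,a}/y_a)\,dy_a.
$$
The coefficients do not involve the $y_a$ with $a\in\omega$. A common
zero on $T$ would therefore give a critical point on $O(\omega)$.

\emph{Step 2. Construction.} For $\omega\in\partial\Sigma$ put
$\omega^-=\omega+\R_{\ge0}(-e)$. These cones, together with $\Sigma$,
form a complete fan, and $\omega^-\cap|\Sigma|=\omega$. The cones
$\omega^-\cap D^\vee$, their faces and the cones of $\Sigma$ form a
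subdivision of $D^\vee$, possibly not simplicial. Triangulate it without
adding rays, and choose generators on the rays that are not in $\Sigma$.
The result $\bar\Sigma$ contains $\Sigma$. A ray of $\omega^-\cap
D^\vee$ is either a ray of $\omega$, or is spanned by $c-e$, where $c$
is a vertex of
$$
Q_\omega=\{c\in\omega:\ \pr{b,c}\ge\pr{b,e}\text{ for all }b\in B\}.
$$

\emph{Step 3. Proof of} (a). Let $\sigma$ be as in (a), and let
$\omega\in\partial\Sigma$ be minimal with $\sigma\subset\omega^-$. The
cone $\sigma$ is spanned by some generators of $\omega$ and by
$c^1-e,\dots,c^k-e$, where $k\ge1$ and the $c^j$ are vertices of
$Q_\omega$. Write $c^j=\sum_{a\in\omega}c^j_a\,a$. By minimality, every
generator $a$ of $\omega$ belongs to $\sigma$ or has $c^j_a>0$ for some
$j$. Since $\pr{b,c^1}>0$ for all $b\in B$, step 1 applies to $\omega$.
It is therefore enough to prove that if $W^+_{\omega,a}\neq0$, then
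$a\in\sigma$ and $W_{\sigma,a}=W^+_{\omega,a}$.

Let $b$ index a term of $W^+_{\omega,a}$. Then
$c^j_a=\pr{b,c^j}\ge\pr{b,e}=1$. Suppose $c^j_a>1$, and take
$\varepsilon>0$ small. For $b'\in B$ with $\pr{b',a}\ge1$ we have
$$
\pr{b',c^j\pm\varepsilon a}\ge c^j_a-\varepsilon>1\ge\pr{b',e},
$$
and the remaining inequalities of $Q_\omega$ that come from $B$ do not
involve $c_a$. So $c^j\pm\varepsilon a\in Q_\omega$, which is impossible
for a vertex. Hence $c^j_a=1$ for every $j$.

It follows that $b$ vanishes on all the $c^j-e$, as well as on the
generators of $\omega$ other than $a$. Since $b$ does not vanish on
$\sigma$, we have $a\in\sigma$, and $b$ indexes a term of
$W_{\sigma,a}$. Conversely, if $b'$ indexes a term of $W_{\sigma,a}$,
then for every $j$
$$
1\ge\pr{b',e}=\pr{b',c^j}=1+\sum_{a'\in\omega,\ a'\ne a}c^j_{a'}\pr{b',a'}.
$$
So $\pr{b',e}=1$, and $b'$ vanishes on every generator $a'\ne a$ of
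$\omega$. Thus $b'$ indexes a term of $W^+_{\omega,a}$.

\emph{Step 4. Achieving} (b). The elements of $A$ satisfy (b) by
(\ref{sym}). Suppose $n\in\bar A\setminus A$ has $\pr{v,n}\in\Lambda$,
and let $\Gamma\neq0$ be the face of $D^\vee$ containing $n$ in its
relative interior. There is $n'\in\Gamma\cap N$ with
$\pr{v,n'}\notin\Lambda$. Indeed, take a cone
$\check\sigma\in\check\Sigma$ that lies in the dual face
$D\cap\Gamma^\perp$ and spans $\Gamma^\perp$. If no such $n'$ existed,
$V(\check\sigma)$ would lie in $\check Y^v$. But $V(\check\sigma)$ is
not compact, since $\chi^n$ is a non-constant regular function on it.

Replace $n$ by $Kn+n'$, with $K$ a large integer. This moves one ray
slightly within the relative interior of $\Gamma$, so we still have a
triangulation of $D^\vee$, with the same combinatorics and containing
$\Sigma$. The set of $b\in B$ vanishing on the ray has not changed, so
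(a) still holds. Repeat this for each generator violating (b).
\end{proof}

Let $\bar Y$ be the orbifold of $\bar\Sigma$. By lemma \ref{cpt},
$\bar Y^u$ is compact.

\begin{lemma}\label{van}
If $x$ is a sector of $u$ on $\bar Y$ whose support $\sigma$ is not in
$\Sigma$, then $T_x(-v)=0$.
\end{lemma}

\begin{proof}
Let $J$ be the set of $a\in A$ with $x_a=z$ in $E$. These are generators
of $\sigma$. For $a\in J$ we have $\tilde x_a\equiv\pr{v,a}$ modulo
$\Lambda$, so the factor $\phi(\tilde x_a+D_a,-\pr{v,a})$ in $T_x(-v)$
is divisible by $D_a$. It suffices to prove that $\prod_{a\in J}D_a=0$
in $H^*(V(\sigma),\Q)$.

Choose $k>0$ such that all the $kD_a$ are Cartier. For $a\in J$, the
function $W_{\sigma,a}^k$ defines a section $s_a$ of $\mathcal O(-kD_a)$
on $V(\sigma)$. In a chart $\kappa\supset\sigma$ it is represented by
$W_{\sigma,a}^k\chi^{-km_a^\kappa}$. We show that these sections have no
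common zero.

Consider a point of an orbit $O(\sigma')$, where
$\sigma\subset\sigma'\subset\kappa$. It is the image of some $t\in T$
under the projection $T\to O(\sigma')$. The monomials of
$W_{\sigma,a}\chi^{-m_a^\kappa}$ that survive on this orbit are those of
$W_{\sigma',a}\chi^{-m_a^\kappa}$. So $s_a$ is non-zero at the point if
and only if $W_{\sigma',a}(t)\ne0$. Every $b\in B$ satisfies
\begin{equation}\label{wt}
z=\pr{b,u}=\sum_{n\in\bar A}\pr{b,n}\,x_n\quad\text{in }E,
\end{equation}
so no $b$ vanishes on $\sigma$, nor on $\sigma'$. By lemma
\ref{ext}(a), $W_{\sigma',a}(t)\neq0$ for some generator $a\in A$ of
$\sigma'$. Applying (\ref{wt}) to a term of $W_{\sigma',a}$ gives
$x_a=z$. Thus $a\in J$, and $s_a$ does not vanish at our point.

The bundle $\bigoplus_{a\in J}\mathcal O(-kD_a)$ on $V(\sigma)$
therefore has a nowhere vanishing section. Its top Chern class
$\prod_{a\in J}(-kD_a)$ is zero.
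\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By lemma \ref{ext}(b), theorem \ref{fix} applies to $\bar\Sigma$ at
$(u,-v)$. The sectors on $\bar Y$ with support $\sigma\in\Sigma$ are the
sectors on $Y$. For these, $V(\sigma)$ is already compact in $Y$, so
$T_x(-v)$ is the same for the two fans. The other sectors contribute
zero by lemma \ref{van}. Hence $F_\Sigma(u,-v)=F_{\bar\Sigma}(u,-v)$.

By theorems \ref{val} and \ref{dual}, the meromorphic functions
$F_{\bar\Sigma}=F_{D^\vee}$ and $F_{\check\Sigma}=F_D$ differ only in
the order of their arguments. Using (\ref{par}) we conclude that
$$
F_\Sigma(u,-v)=F_{\bar\Sigma}(u,-v)=F_{\check\Sigma}(-v,u)
=(-1)^dF_{\check\Sigma}(v,-u).\qedhere
$$
\end{proof}

\begin{rem}
In the example of section 0, theorem \ref{main} gives the
Berglund-H\"ubsch duality of \cite{BH}, \cite{Zhu}. It applies equally
to isolated singularities with more monomials than variables, whose
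mirrors are in general not affine.
\end{rem}

\section{Complete Intersections}

For $z\notin\Lambda$ put
$$
f(x)=\phi(x,-z),\qquad
c=f(x)f(z-x)=\bigl(\theta'(0)/\theta(z)\bigr)^2,
$$
and let $\varphi_z$ be the genus with characteristic series $xf(x)$.
Multiplied by $(\theta(-z)/\theta'(0))^{\dim X}$, the number
$\varphi_z(X)$ is the two-variable elliptic genus of \cite{BL1}.

If $nz\in\Z$ with $n>0$, then $f$ is a normalized Jacobi function in the
sense of \cite{GO}, with modulus $c$, and $\varphi_z$ is its genus. All
the genera of \cite{GO} arise in this way, up to rescaling. Indeed, a
non-trivial character of finite order of the lattice of poles is trivial
on one vector of a suitable basis, and it determines the normalized
Jacobi function.

Let $P$ be a complete toric manifold with lattices $N_P$, $M_P$, ray
generators $n_\rho$ and toric divisors $D_\rho$. For $1\le i\le l$,
where $l\ge1$, let $L_i=\mathcal O(\sum_\rho\alpha_{i\rho}D_\rho)$ and
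$\lambda_i=c_1(L_i)$. Let $X$ be the zero locus of a transverse section
$(s_1,\dots,s_l)$ of $\bigoplus L_i$.

The total space $Y$ of $\bigoplus L_i^{-1}$ is a toric manifold with
lattice $N=N_P\oplus\Z^l$. Let $p_i$ be the basis of $\Z^l$ and $p_i^*$
the dual basis. The generators of the fan $\Sigma$ of $Y$ are the $p_i$
and the vectors $a_\rho=n_\rho+\sum_i\alpha_{i\rho}p_i$. Every maximal
cone contains all the $p_i$. Put
\begin{align*}
\Delta_i&=\{m\in M_P\otimes\R:\ \pr{m,n_\rho}\ge-\alpha_{i\rho}
\text{ for all }\rho\},\\
B&=\{m+p_i^*:\ m\in\Delta_i\cap M_P,\ 1\le i\le l\},\qquad
e=p_1+\dots+p_l.
\end{align*}
The sections define the function $W=\sum y_is_i$ on $Y$, where $y_i$ is
the fibre coordinate of $L_i^{-1}$. Its exponents lie in $B$, and
$\pr{b,e}=1$ on $B$. The subgroup $e$ scales the fibres, and by
transversality the critical locus of $W$ is $X$. So $(Y,W)$ is
nondegenerate at infinity.

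Let $\check\Sigma$ be any triangulation, with set of generators $B$, of
the cone $D$ spanned by $B$. On the open torus of $\check Y$ the
potential $\check W$ is that of Hori and Vafa (see \cite{Cl}), and we
call $(\check Y,\check W)$ the \emph{Hori-Vafa mirror} of $X$.

\begin{lemma}\label{tot}
If $\pr{v,p_i}=z\notin\Lambda$ for all $i$, and
$z_\rho=\pr{v,a_\rho}\notin\Lambda$ for all $\rho$, then $F_\Sigma$ is
holomorphic at $(ze,-v)$ and
$$
F_\Sigma(ze,-v)=c^{\,l}\int_X
\frac{\prod_\rho D_\rho\,\phi(D_\rho,-z_\rho)}{\prod_i\lambda_if(\lambda_i)}.
$$
\end{lemma}

\begin{proof}
The fixed locus of $ze$ is the zero section $P$. Since every maximal
cone is unimodular and contains the $p_i$, there is only one sector,
with $x_{p_i}=z$ and $x_{a_\rho}=0$. On $P$ we have $D_{p_i}=-\lambda_i$,
and $\phi(z-\lambda_i,-z)=c/f(\lambda_i)$. Now apply theorem \ref{fix}
and use the fact that $X$ is dual to $\prod\lambda_i$.
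\end{proof}

Suppose that an integer $n\ge0$ divides $c_1(P)-\sum\lambda_i$ in
$H^2(P,\Z)$. The value $n=0$ is the Calabi-Yau case. Then there is
$m_0\in M_P$ with
$\pr{m_0,n_\rho}+\sum_i\alpha_{i\rho}\in1+n\Z$ for all $\rho$. For any
$z\notin\Lambda$ with $nz\in\Z$, the vectors
$$
u=ze,\qquad v=z\,(m_0+p_1^*+\dots+p_l^*)
$$
satisfy (\ref{sym}), and in fact $\pr{v,a}\in z+\Z$ for all $a\in A$.

\begin{theorem}\label{ci}
If the $L_i$ are generated by their sections, then $\check Y^v$ is
compact and
$$
\bigl(\theta(-z)/\theta'(0)\bigr)^{\dim X}\varphi_z(X)
=(-1)^{\dim X}\Ell(\check Y,\check W).
$$
Explicitly,
$$
\varphi_z(X)=\frac{(-1)^{\dim X}}{c^{\,l}}\lim_{w\to v}\sum_\kappa
\frac1{|G_\kappa|}\sum_{g,h\in G_\kappa}\ex(-z\pr{h,e})
\prod_{b\in\kappa}f\bigl(\pr{w+g+h\tau,n_b^\kappa}\bigr),
$$
where $\kappa$ runs over the $d$-dimensional cones of $\check\Sigma$ and
$(n_b^\kappa)$ is the basis dual to the generators of $\kappa$. For
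arbitrary $L_i$, both formulae hold whenever $\check Y^v$ is compact.
\end{theorem}

\begin{proof}
Since $z_\rho\in z+\Z$, lemma \ref{tot} gives
$F_\Sigma(ze,-v)=c^{\,l}\varphi_z(X)$. As $d=\dim X+2l$, the first
formula is theorem \ref{main}. The second is the definition of
$F_{\check\Sigma}(v,-ze)$.

The support of $\Sigma$ consists of the points $\nu+\sum t_ip_i$ with
$t_i\ge\psi_i(\nu)$, where $\psi_i$ is linear on the cones of $P$ and
$\psi_i(n_\rho)=\alpha_{i\rho}$. If $L_i$ is generated by its sections,
then $\psi_i(\nu)$ is the maximum of $-\pr{m,\nu}$ over
$m\in\Delta_i\cap M_P$. In that case $|\Sigma|=D^\vee$, so $D$ is dual
to the cone spanned by $A$, and $\check Y^v$ is compact by lemma
\ref{cpt}.
\end{proof}

\section{Dual Nef Partitions}

Let $P_0$ be a Gorenstein toric Fano variety with a nef partition. This
is a partition of its toric prime divisors into $l$ groups whose sums
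are nef and Cartier. Let $X\subset P_0$ be the intersection of general
members of the $l$ linear systems, and let $\check X$ be the
corresponding intersection for the dual nef partition \cite{BB}. Both
have canonical Gorenstein singularities.

We recall the genus of such a variety from \cite{BL2}, normalized as in
section 5. Take a resolution $\hat X$ whose relative canonical divisor
$\sum(\alpha_\rho-1)E_\rho$ has simple normal crossings, and let $x_j$
be the Chern roots of $\hat X$. Then
$$
\varphi_z(X)=\int_{\hat X}\prod_jx_jf(x_j)
\prod_\rho\frac{\phi(E_\rho,-\alpha_\rho z)}{\phi(E_\rho,-z)}.
$$
It does not depend on the resolution, and it is the genus of any crepant
resolution if one exists.

\begin{theorem}\label{bb}
For every pair of dual nef partitions,
$$
\varphi_z(X)=(-1)^{\dim X}\varphi_z(\check X).
$$
\end{theorem}

\begin{proof}
Let $P\to P_0$ be a toric resolution. Pull back the $l$ divisors to
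$\sum_\rho\alpha_{i\rho}D_\rho$, and use the notation of section 5. Put
$\alpha_\rho=\sum_i\alpha_{i\rho}\ge1$. The relative canonical divisor
of $P$ is $\sum(\alpha_\rho-1)D_\rho$. The linear systems are base point
free, so the general complete intersection $\hat X\subset P$ is
transverse to all toric strata and resolves $X$. By adjunction we may
take $E_\rho=D_\rho|_{\hat X}$. Splitting $E_\rho$ into its disjoint
components does not alter the integrand.

Let $e^*=\sum p_i^*$, so that $\pr{e^*,a_\rho}=\alpha_\rho$. Since
$|\Sigma|=D^\vee$, lemma \ref{tot} gives, for generic $z$,
$$
c^{\,l}\varphi_z(X)=F_{D^\vee}(ze,-ze^*).
$$
By \cite{BB}, \S4, passing to the dual nef partition exchanges $D$ with
$D^\vee$ and $e$ with $e^*$. Hence
$c^{\,l}\varphi_z(\check X)=F_D(ze^*,-ze)$. Theorem \ref{dual} and
(\ref{par}) complete the proof, since $d\equiv\dim X\pmod2$.
\end{proof}

\section{Products of Projective Spaces}

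Let $P=\CP^{d_1-1}\times\dots\times\CP^{d_t-1}$ with $d_j\ge2$. Let
$X\subset P$ be a smooth intersection of hypersurfaces whose
multidegrees are the rows of a non-negative integer matrix $R=(r_{ij})$.
Theorem \ref{ci} applies whenever $\sum_ir_{ij}\equiv d_j\pmod n$ for
all $j$, whatever the shape or rank of $R$.

Assume now that $R$ is square and $\det R\neq0$, and put
$q=R^{-1}(1,\dots,1)^{\mathsf T}$. For $I\subset\{1,\dots,t\}$ let
$J(I)$ be the set of $j\notin I$ such that some row of $R$ has entry $1$
in column $j$ and vanishes outside $I\cup\{j\}$. The following condition
is a form of the criterion of Kreuzer and Skarke \cite{KS}:
\begin{quote}
$(*)$\ \ For each $I\neq\emptyset$, either some row of $R$ vanishes
outside $I$, or $\sum_{j\in J(I)}d_j\ge\sum_{j\in I}d_j$.
\end{quote}

\begin{theorem}\label{lg}
Let $z\notin\Lambda$, $nz\in\Z$ and $\sum_ir_{ij}\equiv d_j\pmod n$ for
all $j$. If all $q_j>0$ and $(*)$ holds, then
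$$
\varphi_z(X)=\frac1{|\det R|\,c^{\,t}}\sum_{g,h\in\Z^t/R\Z^t}
\ex\Bigl(-z\sum_ih_i\Bigr)\prod_{j=1}^tf(q_jz+\eta_j)^{d_j},
$$
where $\eta=R^{-1}(g+h\tau)$. A product containing a pole is to be read
as the limit of $\prod_j\phi(q_j\zeta+\eta_j,-\zeta)^{d_j}$ as
$\zeta\to z$, and this limit is finite.
\end{theorem}

\begin{proof}
Index the rays of $P$ by pairs $(j,k)$ with $1\le k\le d_j$. Then
$\sum_ka_{jk}=\sum_ir_{ij}p_i$. So the $a_{jk}$ generate a
$d$-dimensional simplicial cone $\kappa$ with $G_\kappa=\Z^t/R\Z^t$, and
$e=\sum_{j,k}q_ja_{jk}$. This cone and $\check\Sigma$ form a second
mirror pair, with $Y'=[\C^d/G_\kappa]$ and $W'=\sum_is_i$. Here the
$s_i$ are regarded as polynomials in $t$ blocks of variables.

For general $s_i$, the polynomial $W'$ has no critical point outside the
origin. To see this, consider the stratum on which the non-zero blocks
are those indexed by $I$. If some row vanishes outside $I$, then $W'$
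restricts to a general member of a base point free system on the
stratum. Its critical points lie in its zero locus by Euler's relation,
so there are none by Bertini's theorem. Otherwise, the derivatives of
$W'$ in the variables of the blocks $J(I)$ are independent general
members of base point free systems on the stratum. By $(*)$ their number
is at least its dimension, so they have finitely many common zeroes.
Being quasi-homogeneous with positive weights, they have none. Thus
$(Y',W')$ is nondegenerate at infinity.

Put $v_\zeta=v+(\zeta-z)\sum_{a\in\kappa}m_a^\kappa$. For $\zeta\neq z$
close to $z$, the triple $(\zeta,\zeta e,v_\zeta)$ is symmetry data for
the second pair. The fixed locus of $\zeta e$ on $Y'$ is the origin,
because all $q_j>0$. That of $v_\zeta$ on $\check Y$ is compact by lemma
\ref{cpt}, since $\pr{v_\zeta,a}\notin\Lambda$ for all generators $a$ of
$\Sigma$. Theorem \ref{main} gives
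$$
F_\kappa(\zeta e,-v_\zeta)=(-1)^dF_{\check\Sigma}(v_\zeta,-\zeta e).
$$
By theorems \ref{fix} and \ref{ci}, the right side tends to
$c^{\,t}\varphi_z(X)$ as $\zeta\to z$. The left side is
$$
\frac1{|\det R|}\sum_{g,h}\ex(-\pr{v_\zeta,h})
\prod_j\phi(q_j\zeta+\eta_j,-\zeta)^{d_j}.
$$

It remains to see that each product has a finite limit. Put
$x_j=q_jz+\eta_j\in E$ and $I=\{j:x_j=0\}$. Since
$\sum_jr_{ij}x_j=z\ne0$ in $E$ for every $i$, no row vanishes outside
$I$, and $x_j=z$ for $j\in J(I)$. At $\zeta=z$ the function
$\phi(q_j\zeta+\eta_j,-\zeta)$ has a simple pole for $j\in I$, is
holomorphic for $j\notin I$, and vanishes for $j\in J(I)$. By $(*)$ the
product has no pole.
\end{proof}

This is the sum in theorem 9 of \cite{GO} (we refer to the arXiv
version). There it appears with the factor $(-1)^{t+1}/\det R$, and
without $(*)$ or the positivity of the $q_j$. The example worked out in
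\cite{GO} has $(d_1,d_2,d_3)=(4,3,2)$ and rows $(3,0,0)$, $(1,2,0)$,
$(0,1,2)$. It satisfies our hypotheses, and the two factors agree for
it.

\section{Examples}

We first show that $(*)$ cannot be omitted from theorem \ref{lg}. Take
the level 2 genus, $z=1/2$, with $d_1,d_2$ odd and
$$
R=\begin{pmatrix}2&1\\1&2\end{pmatrix}.
$$
Condition $(*)$ holds exactly when $d_1=d_2$. The group $\Z^2/R\Z^2$ is
generated by $(1,1)$, and $q_1=q_2=1/3$. So we may take $\eta_1=\eta_2$
in every term. No poles occur, and the sum depends only on $d_1+d_2$.

On the other hand, $\varphi_{1/2}(X)$ tends to $(\pi i)^{\dim X}$ times
the signature of $X$ as $\tau\to i\infty$. By the signature theorem and
the addition formula for $\tanh$, the signature is the coefficient of
$x^{d_1-1}y^{d_2-1}$ in
$$
\frac1{(1-x^2)(1-y^2)}\cdot\frac{2x+y+x^2y}{1+x^2+2xy}\cdot
\frac{x+2y+xy^2}{1+y^2+2xy}.
$$
It is $-160$ for $(d_1,d_2)=(5,5)$ and $-48$ for $(3,7)$. So the formula
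fails in $\CP^2\times\CP^6$, with either sign. The residue argument of
\cite{GO} leaves out the points at which polar divisors of its two kinds
meet each other. Theorem \ref{ci} does apply to this example.

Next we show that nondegeneracy at infinity cannot be omitted from
theorem \ref{main}. Let $Y=\C^2$, $v=z(1,1)$ and $u=ze$, with $z$
generic. As $z\to0$ in the orbifold formula of section 0, a factor with
$g_a+h_a\tau\in\Lambda$ tends to $1-1/q_a$, and the other factors tend
to $1$.

For $W=x^2y^3+x^3y^2$ the weights are $e=(1/5,1/5)$, but the critical
locus is not compact. The mirror is $[\C^2/\Z_5]$, with the same weights
and a free action outside the origin. The two genera tend to $16$ and
$(16+24)/5=8$.

For $W=x+x^5y^2$ there are no critical points, but the weights
$e=(1,-2)$ are not positive. Here $\Ell(Y,W)=0$. The mirror is
$[\C^2/\pm1]$ with weights $(-3/2,1/2)$, and its genus tends to
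$(-5/3+3)/2=2/3$.

Two questions are not settled here. We do not know whether, for fans
with convex support, nondegeneracy at infinity can be replaced by
compactness of the critical loci of both $W$ and $\check W$. We also do
not treat a non-compact $\check Y^v$, for which our definition of the
mirror genus does not apply. For complete intersections, theorem
\ref{ci} shows that this can happen only if some $L_i$ has base points.

\end{document}
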